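\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref, fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\def\C{\mathbb C}
\def\F{\mathbb F}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\V{\mathcal V}
\def\W{\mathcal W}
\def\U{\mathcal U}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{N}

\begin{document}

\title{Mumford's abelian fourfolds and hypergeometric motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bouchet, Hanselman, Pieper, and Schiavone found two families of genus 4 curves whose Jacobians are of Mumford type, and conjectured that they are related to hypergeometric motives. We establish such a relation for both families: up to a Tate twist, the first cohomology is the tensor product of three explicit hypergeometric motives of rank 2. This gives exact formulas for point counts over finite fields and for periods, each as a product of three hypergeometric functions.
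\end{abstract}

\maketitle

\section{Introduction}

A family of abelian fourfolds is of \emph{Mumford type} if it is attached to a quaternion algebra over a totally real cubic field by the construction of \cite{Mumford}. A very general member has endomorphism ring $\Z$, yet its Hodge group is isogenous to a form of $SL_2\times SL_2\times SL_2$, acting through the tensor product of the three standard representations. For over fifty years no explicit example was known. Recently, Bouchet, Hanselman, Pieper, and Schiavone \cite{BHPS} showed that the Jacobians of the genus 4 curves
\begin{multline*}
C_{7,t}:\quad y^2=t\Big( \big(t-\tfrac{27}{16}\big)x^{10}-\tfrac{567}{64}x^9-\tfrac{189}{4}tx^8-\big(84t^2+\tfrac{189}{4}t\big)x^7\\
-189t^2x^6-\tfrac{189}{2}t^2x^5+84t^3x^4+108t^3x^3-28t^4x\Big)
\end{multline*}
and
\[
C_{9,t}:\quad 3w^3+t(t-1)\big(3A_t(x)w+B_t(x)\big)=0
\]
form families of Mumford type. Here
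\begin{align*}
A_t(x)&=5x^4+6x^3+2tx+3t,\\
B_t(x)&=(9-2t)x^6+22tx^5+21tx^4+(18t-14t^2)x^3+t^2x^2+6t^2x+6t^2-3t^3,
\end{align*}
and the curves are completed in $\PP(1,1,5)$ and $\PP(1,1,2)$, respectively.

The base of $C_{n,t}$ is the Shimura curve of the arithmetic triangle group $(2,3,n)$, see \cite{Takeuchi}. The authors of \cite{BHPS} raise the problem of connecting their curves with hypergeometric functions, and they conjecture a relation with hypergeometric motives. In this paper we solve this problem. The analogue for the group $(2,3,\infty)$ is the expression of the trace of Frobenius of an elliptic curve by one hypergeometric function in the sense of Greene \cite{Greene}, due to Fuselier \cite{Fuselier} and Lennon \cite{Lennon}.

Throughout, $n=7$ or $9$. Put $h_t(x)=x^3-3tx+2t^2$ and
\[
d_7=2,\quad \Sigma_7=\{1,9,11\},\qquad\qquad d_9=-4(1-t)^4,\quad \Sigma_9=\{1,7,13\}.
\]
Thus $\Sigma_n$ is the subgroup of order 3 of $(\Z/2n\Z)^\times$. For a multiplicative character $\eta$ of $\F_q$, let
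\[
S_q(\eta;t)=\sum_{x\in \F_q}\eta\big(d_n\,h_t(x)\big).
\]
Up to an elementary factor, this is a finite field ${}_2F_1$ with argument $t$ (Lemma \ref{lem:hyper}). Our main result is the following.

\begin{theorem}\label{thm:count}
Let $q$ be a prime power coprime to $6n$ whose class modulo $2n$ lies in $\Sigma_n$. Let $t\in\F_q\setminus\{0,1\}$ be such that $C_{n,t}$ is smooth. If $q\equiv 1\pmod n$, then for every character $\eta$ of $\F_q^\times$ of order $2n$,
\[
\#C_{n,t}(\F_q)=q+1+\frac1q\prod_{a\in\Sigma_n}S_q(\eta^a;t).
\]
Otherwise, for every character $\eta$ of $\F_{q^3}^\times$ of order $2n$,
\[
\#C_{n,t}(\F_q)=q+1+\frac1q\,S_{q^3}(\eta;t).
\]
\end{theorem}

The congruence condition on $q$ says that $\F_q$ contains $\sqrt{-7}$ when $n=7$, and $\sqrt{-3}$ when $n=9$. In particular, it holds whenever $q$ is a square.

These identities come from an isomorphism of motives. Let $K=\Q(\zeta_{2n})$, and let $D_{n,t}$ be the smooth projective model of $z^{2n}=d_nh_t(x)$. For $a$ coprime to $2n$, let $M_a(t)$ be the summand of $h^1(D_{n,t})\otimes K$ on which $z\mapsto\zeta z$ acts by $\zeta^{-a}$ for all $\zeta\in\mu_{2n}$. It is a hypergeometric motive of rank 2.

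\begin{theorem}\label{thm:motive}
Let $L$ be a number field containing $K$, and let $t\in L\setminus\{0,1\}$. In the category of motives over $L$ for absolute Hodge cycles, with coefficients in $K$,
\[
h^1(C_{n,t})\otimes K\;\cong\;\Big(\bigotimes_{a\in\Sigma_n}M_a(t)\Big)(1).
\]
\end{theorem}

In \S\ref{sec:periods} we also find a differential on each curve whose periods are triple products of classical ${}_2F_1$ functions (Theorem \ref{thm:periods}).

The closest earlier results are qualitative. Cohen and Wolfart \cite{CW} realize triangle groups and their Galois conjugates by periods of cyclic covers of the line. Noot \cite{Noot} relates the Galois representations of fourfolds of Mumford type to those of auxiliary abelian varieties, after extension of the base field. The content of our theorems is that the auxiliary curve is explicit and that no unknown twist or field extension remains.

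For the proofs, we first use rigidity to match the two monodromy representations up to a character. A computation with Gauss sums shows that this character is at most quadratic. To show that it is trivial, we study the degenerations at $t=1$ and $t=\infty$ and reduce modulo the prime dividing $n$, where $M_a(t)$ becomes congruent to an elliptic curve. Congruences of this kind were exploited by Darmon \cite{Darmon}.

\section{Preliminaries}

\subsection{Notation}
Let $\ell$ be the prime dividing $n$, and let $k=\Q(\sqrt{-\ell})\subset K\subset\C$. Then $\Gal(K/k)=\Sigma_n$. There is a single prime $\lambda$ of $K$ above $\ell$, so $K\otimes\Q_\ell=K_\lambda$ is a field. We write $G_L$ for the absolute Galois group of a field $L$, and $\Frob$ for geometric Frobenius. Let $U=\PP^1\setminus\{0,1,\infty\}$, and let $\gamma_0,\gamma_1,\gamma_\infty$ be the usual generators of $\pi_1(U(\C))$, whose product is 1. The discriminant of $h_t$ is
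\[
\Delta=108\,t^3(1-t).
\]

\subsection{${}_2F_1$-hypergeometric functions and the curves $D_{n,t}$}\label{ss:hde}
Let $0<a<2n$ be coprime to $2n$, and put $\mu=a/2n$. Let $\mathcal S_\mu$ be the space of local solutions of the differential equation of
\[
{}_2F_1\left(\frac\mu2-\frac16,\ \frac\mu2+\frac16;\ \frac12;\ t\right).
\]
This equation is irreducible. Its exponents are
\begin{equation}\label{eq:exponents}
0,\ \tfrac12\ \text{ at } 0,\qquad 0,\ \tfrac12-\mu\ \text{ at } 1,\qquad \tfrac\mu2\pm\tfrac16\ \text{ at }\infty.
\end{equation}

The Betti realizations of the $M_a(t)$ form a local system $\mathbb M_a$ on $U(\C)$. Since $3\mu\notin\Z$, the Chevalley--Weil formula shows that it has rank 2. The holomorphic differentials in this eigenspace are spanned by the $x^j\,dx/z^a$ with $0\le j<3\mu-1$, so
\begin{equation}\label{eq:hodge}
\dim M_a(t)^{1,0}=\lfloor 3\mu\rfloor .
\end{equation}
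For every $a$, the differential $dx/z^a$ has no residues.

\begin{lemma}\label{lem:ode}
The periods of $dx/z^a$ on $D_{n,t}$ span $d_n^{-\mu}\,t^{(1-3\mu)/2}\,\mathcal S_\mu$. As a local system, this space is dual to $\mathbb M_a\otimes_K\C$.
\end{lemma}

\begin{proof}
Put $t=s^2$, $x=sX$, and $H=X^3-3X+2s$. A period of $dx/z^a$ equals $d_n^{-\mu}s^{1-3\mu}I(s)$, where $I(s)=\oint H^{-\mu}dX$. Let
\[
9R=(3\mu+1)X^4-3(5\mu+1)X^2+2sX+12\mu .
\]
Comparing coefficients gives
\[
\Big((1-s^2)\partial_s^2-(2\mu+1)s\,\partial_s-\big(\mu^2-\tfrac19\big)\Big)H^{-\mu}=\partial_X\big(R\,H^{-\mu-1}\big).
\]
In the variable $t$, the operator on the left defines $\mathcal S_\mu$. Hence $I\in\mathcal S_\mu$.

The differential is not exact. Indeed, a primitive in the same eigenspace would have the form $Q(x)h_t^{1-\mu}$ with $Q$ a nonzero polynomial, and its derivative is $h_t^{-\mu}$ times a polynomial of degree $\deg Q+2$. So the periods give a nonzero map from the dual of $\mathbb M_a\otimes_K\C$ to an irreducible local system of rank 2. Such a map is an isomorphism.
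\end{proof}

\subsection{Families of Mumford type}
We use the following result, see \cite[Theorem 1.1 and \S4]{BHPS}.

\begin{theorem}[Bouchet, Hanselman, Pieper, Schiavone]\label{thm:BHPS}
For $t\in U(\C)$, the curve $C_{n,t}$ is smooth of genus 4. The Jacobians form a Shimura family of Mumford type over the quotient of the upper half plane by the triangle group $(2,3,n)$. The function $t$ is a coordinate on this quotient, and the elliptic points of orders $2,3,n$ lie at $t=0,\infty,1$, respectively.
\end{theorem}

We spell out what this means. Let $F=K\cap\mathbb R$, and let $\mathbb V$ be the local system with fibers $H^1(C_{n,t},K)$. There is a quaternion algebra $B$ over $F$, split at exactly one real place, such that the connected algebraic monodromy group $G$ is the image of the norm one group of $B$. On a fiber of $\mathbb V\otimes_K\C$, the group $G$ acts as $SL(V_1)\times SL(V_2)\times SL(V_3)$ acts on $V_1\otimes V_2\otimes V_3$, with one factor for each embedding of $F$. The period map for the noncompact factor is the uniformization by the triangle group. In particular, $\mathbb V$ is absolutely irreducible on every subgroup of finite index of $\pi_1(U(\C))$.

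Put $\mathbb W=\big(\bigotimes_{a\in\Sigma_n}\mathbb M_a\big)(1)$.

\begin{lemma}\label{lem:rigid}
The complex local systems attached to $\mathbb V$ and $\mathbb W$ differ by a character of $\pi_1(U(\C))$.
\end{lemma}

\begin{proof}
A monodromy transformation normalizes $G$, so it permutes the three factors. It is defined over $\Q$, so the permutation commutes with the cyclic group $\Gal(F/\Q)$ and fixes the noncompact factor. The permutation is therefore trivial. Automorphisms of $\mathfrak{sl}_2$ are inner, so by Schur's lemma the transformation has the form $g_1\otimes g_2\otimes g_3$. We obtain three homomorphisms $r_i:\pi_1(U(\C))\to PGL(V_i)$, which are the conjugates of a single homomorphism to $B^\times/F^\times$.

By Theorem \ref{thm:BHPS}, the function $\Tr^2/\det$ takes the value $0$ on each $r_i(\gamma_0)$ and the value $1$ on each $r_i(\gamma_\infty)$. On the three elements $r_i(\gamma_1)$, its values are the three conjugates of $2+2\cos(2\pi/n)$.

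These values determine $r_i$ up to conjugacy. To see this, lift $r_i(\gamma_0)$ and $r_i(\gamma_\infty)$ to matrices in $SL_2(\C)$ with traces 0 and 1. The trace $\tau$ of their product is known up to sign, and the sign can be changed by negating the first matrix. As $\tau^2\ne3$, the pair is irreducible, and an irreducible pair in $SL_2(\C)$ is determined up to conjugacy by these three traces.

For $a\in\Sigma_n$, the exponent differences $\frac12-\mu$ at $t=1$ are
\[
\tfrac37,\ -\tfrac17,\ -\tfrac27\quad(n=7),\qquad\qquad \tfrac49,\ \tfrac19,\ -\tfrac29\quad (n=9).
\]
By \eqref{eq:exponents} and Lemma \ref{lem:ode}, the projective monodromy representations of the three $\mathbb M_a$ are thus $r_1,r_2,r_3$ in some order. So $\mathbb V$ and $\mathbb W$ have conjugate projective monodromy.
\end{proof}

\subsection{Degenerations of $C_{n,t}$}
Write $C_{7,t}$ as $y^2=t f_t(x)$. The following factorizations are checked by expanding:
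\begin{equation}\label{eq:fact7}
\begin{aligned}
-64f_1(x)&=x(x+2)^7(44x^2-49x+14),\\
4\,\partial_tf_t(x)|_{t=1}&=x(x+2)^4(4x^5-32x^4-29x^3+11x^2+56x-28),
\end{aligned}
\end{equation}
\begin{equation}\label{eq:fact9}
A_1(x)=(x+1)^2(5x^2-4x+3),\qquad B_1(x)=(x+1)^4(7x^2-6x+3).
\end{equation}
We also have $\partial_tB_t(-1)|_{t=1}=0$.

\begin{lemma}\label{lem:infty}
The element $\gamma_\infty^3$ acts trivially on $\mathbb V$.
\end{lemma}

\begin{proof}
Put $t=u^{-3}$ and $x=X/u$. It suffices to show that there is good reduction at $u=0$. For $n=7$, put $y=Y/u^8$. The fiber at $u=0$ is
\[
Y^2=X(X^9-84X^6+84X^3-28),
\]
which is smooth because the second factor is Eisenstein at 7. For $n=9$, put $w=W/u^5$. The fiber is
\[
3W^3+3(5X^4+2X)W-(2X^6+14X^3+3)=0 .
\]
With $Z=X^3$, its discriminant in $W$ is a constant times $(4Z+1)(128Z^3+160Z^2+176Z+27)$. This has 12 distinct roots in $X$, so the fiber is smooth.
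\end{proof}

Consider the elliptic curves
\[
E_7:\ 6Y^2=4X^3-3X^2-8X-4,\qquad\qquad E_9:\ Y^2=X^3-432 .
\]
Let $\kappa$ be the character of $G_K$ attached to $K(\sqrt6)$ if $n=7$, and the trivial character if $n=9$.

\begin{lemma}\label{lem:one}
Let $t=1+u^3$, and regard $C_{n,t}$ as a curve over $K((u))$. Then the $\ell$-adic $H^1$ of $E_n$ is a subquotient of that of $C_{n,t}$, as a representation of $G_{K((u))}$. Both Jordan--H\"older factors of its reduction modulo $\ell$ equal $\kappa$.
\end{lemma}

\begin{proof}
For $n=7$, by \eqref{eq:fact7} the fiber at $u=0$ is birational to $y^2=-x(x+2)(44x^2-49x+14)$. The substitution $x=-2(X-2)/(X+10)$ turns the right side into
\[
6\cdot24^2\,(4X^3-3X^2-8X-4)/(X+10)^4 .
\]
For $n=9$, put $w=uW$. The fiber at $u=0$ is $3W^3+B_1(x)=0$. With $x+1=1/v$ and $W=-X/(12v^2)$, it becomes $(96v-60)^2=X^3-432$.

So a regular model over $K[[u]]$ has a component of multiplicity one whose normalization is $E_n$. The identity component of the special fiber of the N\'eron model of the Jacobian is $\mathrm{Pic}^0$ of the special fiber of the regular model \cite[\S9.5, Theorem 4]{BLR}, and it surjects onto $E_n$. Its Tate module is the module of inertia invariants in the Tate module of the Jacobian. This proves the first claim.

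The point $(12,36)$ of $E_9$ has order 3. Now let $\nu=\zeta_7+\zeta_7^{-1}$. The point $P=(\nu,\sqrt{-7}\,\nu)$ lies on $Y^2=4X^3-3X^2-8X-4$. The $X$-coordinate of $2P$ is $1-\nu-\nu^2$, so $\sigma P=\pm2P$ for a generator $\sigma$ of $\Gal(K/k)$, and $3P\neq0$. The points $P,\sigma P,\sigma^2P$ are collinear, so $7P=0$. Thus in both cases $E_n[\ell]$ contains $\kappa$. As $\mu_\ell\subset K$, the Weil pairing shows that the other factor is also $\kappa$.
\end{proof}

\subsection{Gauss sums}
Fix a nontrivial additive character $\theta$ of $\F_q$. We extend every multiplicative character by $\chi(0)=0$ and put $g(\chi)=\sum_x\chi(x)\theta(x)$. Let $\varepsilon$ be the trivial character, $\phi$ the quadratic character, and $\rho$ a cubic character when there is one. For $\chi\ne\varepsilon$ we have $g(\chi)g(\overline\chi)=\chi(-1)q$. For every $\chi$, the Hasse--Davenport product formula gives
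\begin{align}
g(\chi)g(\phi\chi)&=\overline\chi(4)\,g(\phi)\,g(\chi^2),\label{eq:dup}\\
g(\chi)g(\rho\chi)g(\overline\rho\chi)&=\overline\chi(27)\,q\,g(\chi^3).\label{eq:trip}
\end{align}
The algebra $\mathcal A=\F_q[x]/(h_t)$ has an even number of simple factors exactly when $\phi(\Delta)=-1$. So the Hasse--Davenport lifting formula gives
\begin{equation}\label{eq:lift}
\sum_{b\in\mathcal A}\chi(\Nm b)\,\theta(\Tr b)=\phi(\Delta)\,g(\chi)^3 .
\end{equation}
See \cite[Chapter 11]{BEW} for both formulas.

\section{Character sums and Galois representations}

\subsection{Hypergeometric functions over finite fields}
We use the normalization of \cite{BCM},
\[
H_q(\alpha_1,\alpha_2;\beta_1,\beta_2\mid t)=\frac1{1-q}\sum_\chi\ \prod_{i=1}^2\frac{g(\alpha_i\chi)\,g(\overline{\beta_i\chi})}{g(\alpha_i)\,g(\overline{\beta_i})}\ \chi(t).
\]

\begin{lemma}\label{lem:hyper}
Let $\gcd(q,6)=1$, $\eta\ne\varepsilon$, and $t\ne0$. Then
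\[
\sum_{x\in\F_q}\eta(h_t(x))=\eta(2t^2)\,\frac q{q-1}\sum_\chi\frac{g(\chi^3)}{g(\chi)}\,\frac{g(\overline{\eta\chi^2})}{g(\overline\eta)}\,\chi\Big(\frac{4t}{27}\Big).
\]
If $q\equiv1\pmod 3$ and $\eta=\xi^2$, this equals $-q\,\eta(2t^2)\,H_q(\rho,\overline\rho;\xi,\phi\xi\mid t)$.
\end{lemma}

\begin{proof}
The left side times $g(\overline\eta)$ is $\sum_{x,y}\overline\eta(y)\theta(yx^3)\theta(-3txy)\theta(2t^2y)$. For $x\ne0$, expand the first two values of $\theta$ using $\theta(v)=\frac1{q-1}\sum_\chi g(\overline\chi)\chi(v)$. Summing over $x$ and $y$ gives
\[
\eta(2t^2)\Big(g(\overline\eta)+\frac1{q-1}\sum_\chi g(\overline\chi)\,g(\chi^3)\,g(\overline{\eta\chi^2})\,\chi\Big(-\frac{4t}{27}\Big)\Big).
\]
For $\chi\ne\varepsilon$, substitute $g(\overline\chi)=\chi(-1)q/g(\chi)$. Combining the term $\chi=\varepsilon$ with $g(\overline\eta)$ then gives the first formula. The second follows from \eqref{eq:dup} and \eqref{eq:trip}.
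\end{proof}

\subsection{The determinant of $M_a$}
Let
\[
\U=\operatorname{Spec}\mathcal O_k\Big[\frac1{6n},\,t,\,\frac1{t(1-t)}\Big],\qquad \U'=\U\otimes_{\mathcal O_k}\mathcal O_K .
\]
Then $\U'\to\U$ is \'etale with group $\Sigma_n$. The $\lambda$-adic realizations of the $M_a(t)$ form lisse sheaves $\mathcal M_a$ on $\U'$. Since $D_{n,t}$ is defined over $\Q(t)$, the conjugates of $\mathcal M_1$ over $\U$ are the $\mathcal M_a$ with $a\in\Sigma_n$.

A point of $\U'(\F_q)$ determines a value of $t$ and, through the power residue symbol, a character $\eta$ of order $2n$. At this point, the trace formula \cite{SGA} gives
\begin{equation}\label{eq:L}
\det(1-T\Frob\mid\mathcal M_a)=\sum_{Q}\eta^a\Big(\prod_{Q(x)=0}d_nh_t(x)\Big)T^{\deg Q},
\end{equation}
where $Q$ runs over the monic polynomials in $\F_q[x]$ and roots are counted with multiplicity. In particular, the trace of $\Frob$ on $\mathcal M_a$ is $-S_q(\eta^a;t)$. The next computation is of the kind used by Anderson \cite{Anderson} for Selberg character sums.

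\begin{lemma}\label{lem:det}
Let $\psi=\phi\eta$, a character of order $n$. The determinant of $\Frob$ on $\mathcal M_1$ is
\[
\delta(\eta)=\phi(-1)\,\psi(d_n^2\Delta)\,\frac{g(\eta)^3}{g(\eta^3)},
\]
and on $\mathcal M_a$ it is $\delta(\eta^a)$.
\end{lemma}

\begin{proof}
Let $\vartheta$ be the class of $x$ in $\mathcal A$. The coefficient of $T^2$ in \eqref{eq:L} is the sum of $\eta(d_n^2\Nm Q(\vartheta))$ over monic quadratics $Q$. If $\deg Q\le2$, the coefficient of $x^2$ in $Q$ equals $\Tr\big(Q(\vartheta)/h_t'(\vartheta)\big)$. Also $\Nm h_t'(\vartheta)=-\Delta$. Hence the determinant is
\[
\eta(-d_n^2\Delta)\sum_{b\in\mathcal A,\ \Tr b=1}\eta(\Nm b).
\]
Now group the terms of \eqref{eq:lift}, with $\chi=\eta$, according to the value of $\Tr b$. Since $\eta^3\ne\varepsilon$, the elements of trace zero contribute nothing, and the last sum equals $\phi(\Delta)g(\eta)^3/g(\eta^3)$. The same argument applies to $\eta^a$.
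\end{proof}

\subsection{Tensor induction}
Let $\mathcal T$ be the tensor induction of $\mathcal M_1$ from $\U'$ to $\U$, and put $\W=\mathcal T(1)$. This sheaf has rank 8, and its pullback to $\U'$ is $\big(\bigotimes_{a\in\Sigma_n}\mathcal M_a\big)(1)$. At a point of $\U(\F_q)$, Frobenius preserves the three factors if $q\equiv1\pmod n$, and permutes them cyclically otherwise. Therefore
\begin{equation}\label{eq:traceW}
\Tr(\Frob\mid\W)=
\begin{cases}
-q^{-1}\prod_{a\in\Sigma_n}S_q(\eta^a;t)&\text{if } q\equiv1\pmod n,\\[2pt]
-q^{-1}S_{q^3}(\eta;t)&\text{otherwise,}
\end{cases}
\end{equation}
where $\eta$ is the character at a point of $\U'$ above the given point.

\begin{prop}\label{prop:dual}
We have $\W^\vee\cong\W(1)$.
\end{prop}

\begin{proof}
The alternating pairing on $\mathcal M_1$ induces a perfect pairing on $\mathcal T$ with values in the tensor induction of $\det\mathcal M_1$. By the Chebotarev density theorem, it suffices to show that $\Frob$ acts on this rank one sheaf by $q^3$ at each point of $\U(\F_q)$. It acts by $\prod_a\delta(\eta^a)$ if $q\equiv1\pmod n$. Otherwise it acts by $\delta(\eta)$, computed over $\F_{q^3}$.

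First let $n=7$, so that $\Sigma_7\equiv\{1,2,4\}\pmod 7$. If $q\equiv1\pmod7$, then $\prod_a\psi^a=\varepsilon$, and \eqref{eq:dup} gives
\[
\prod_a g(\eta^a)=g(\phi)^3\prod_a\frac{\overline\psi^a(4)\,g(\psi^{2a})}{g(\psi^a)}=g(\phi)^3 .
\]
The same holds with $\eta^3$ in place of $\eta$. Thus $\prod_a\delta(\eta^a)=\phi(-1)g(\phi)^6=q^3$. If $q\equiv2,4\pmod7$, then $\psi$ is trivial on $\F_q^\times$. Moreover $g(\psi^2)=g(\psi)$, because $\psi^2$ is $\psi^q$ or $\psi^{q^2}$; here we choose $\theta$ to factor through the trace to $\F_q$. So $g(\eta)=g(\eta^3)=g(\phi)$ over $\F_{q^3}$, and $\delta(\eta)=\phi(-1)g(\phi)^2=q^3$.

Now let $n=9$. Then $d_9^2\Delta=\big(12t(1-t)^3\big)^3$ is a cube in $\F_q$, and $\phi(-3)=1$. The three characters $\eta^a$ are $\eta,\rho\eta,\overline\rho\eta$. If $q\equiv1\pmod9$, then $\prod_a\psi^a=\psi^3$ is cubic, and \eqref{eq:trip} gives
\[
\prod_a\delta(\eta^a)=\phi(-1)\big(\overline\eta(27)\,q\big)^3=\phi(-3)\,q^3=q^3 .
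\]
If $q\equiv4,7\pmod9$, then $\psi^3$ is trivial on $\F_q^\times$, and the three Gauss sums $g(\eta^a)$ are equal. By \eqref{eq:trip} over $\F_{q^3}$, we get $\delta(\eta)=\phi(-1)\,\overline\eta(27)\,q^3=\phi(-3)q^3=q^3$.
\end{proof}

\section{Proofs of Theorems \ref{thm:count} and \ref{thm:motive} and remarks}

\subsection{Proof of Theorem \ref{thm:count}}
Let $\U^\circ\subset\U$ be the open subscheme over which $C_{n,t}$ is smooth. It contains $U_k$. Let $\V$ be the lisse sheaf on $\U^\circ$ with fibers $H^1(C_{n,t},K_\lambda)$.

\begin{prop}\label{prop:geometric}
The local systems $\mathbb V$ and $\mathbb W$ are isomorphic.
\end{prop}

\begin{proof}
It suffices to prove this over $\C$. By Lemma \ref{lem:rigid}, $\mathbb V\cong\mathbb W\otimes\chi$ for a character $\chi$. Both local systems are self-dual, the second by Proposition \ref{prop:dual}. Hence there is an isomorphism $\mathbb V\to\mathbb V\otimes\chi^2$. Taking determinants shows that $\chi$ has finite order. Since $\mathbb V$ is irreducible on the kernel of $\chi^2$, the isomorphism is a scalar, and so $\chi^2=1$.

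Let $m=\sum_{a\in\Sigma_n}a/2n$, which is $3/2$ for $n=7$ and $7/6$ for $n=9$. By Lemma \ref{lem:ode}, the dual of $\mathbb W$ is the tensor product of the three spaces $\mathcal S_\mu$, multiplied by $d_n^{-m}t^{(3-3m)/2}$. Up to a constant, this factor is
\begin{equation}\label{eq:factor}
t^{-3/4}\quad(n=7),\qquad\qquad t^{-1/4}(1-t)^{-14/3}\quad(n=9).
\end{equation}
By \eqref{eq:exponents}, all resulting exponents lie in $\frac1n\Z$ at $t=1$, and in $\frac13\Z$ at $t=\infty$. So all eigenvalues of $\gamma_1$ and $\gamma_\infty$ on $\mathbb W$ have odd order.

On $\mathbb V$, each of $\gamma_\infty^3$ and $\gamma_1^3$ has the eigenvalue 1, by Lemmas \ref{lem:infty} and \ref{lem:one}. Therefore neither $\chi(\gamma_\infty)$ nor $\chi(\gamma_1)$ can be $-1$. These two loops generate the fundamental group, so $\chi=1$.
\end{proof}

\begin{prop}\label{prop:arithmetic}
The sheaves $\V$ and $\W$ are isomorphic on $\U^\circ$.
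\end{prop}

\begin{proof}
By Proposition \ref{prop:geometric} and Schur's lemma, the homomorphisms from $\W$ to $\V$ over $U_{\overline\Q}$ form a line. The group $G_k$ acts on this line by a character $\epsilon$, and $\V\cong\W\otimes\epsilon$ on $U_k$. Poincar\'e duality gives $\V^\vee\cong\V(1)$. Together with Proposition \ref{prop:dual} and Schur's lemma, this forces $\epsilon^2=1$.

Consider the elliptic curve $\mathcal E_t:y^2=d_nh_t(x)$. Its local $L$-functions are given by \eqref{eq:L} with $\phi$ in place of $\eta^a$, and $\eta^a\equiv\phi\pmod\lambda$. By the theorems of Chebotarev and Brauer--Nesbitt, $\mathcal M_a$ and $H^1(\mathcal E_t)$ have the same semisimplification modulo $\lambda$ on $\U'$.

Put $t=1+u^3$ and restrict to $G_{K((u))}$. Up to squares, $d_7=2$ and $d_9=-1$, while $h_1(x)=(x-1)^2(x+2)$. So $\mathcal E_t$ has multiplicative reduction at $u=0$. The slopes of the tangents at the node are $\pm\sqrt6$ for $n=7$ and $\pm\sqrt{-3}$ for $n=9$. By the theory of the Tate curve, and since $\mu_\ell\subset K$, both Jordan--H\"older factors of $H^1(\mathcal E_t)$ modulo $\lambda$ equal $\kappa$.

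It follows that all Jordan--H\"older factors of $\W$ modulo $\lambda$ equal $\kappa^3=\kappa$, and all those of $\V$ equal $\epsilon\kappa$. By Lemma \ref{lem:one}, $\kappa$ is a factor of $\V$ modulo $\lambda$. As $\ell$ is odd, $\epsilon$ is trivial on $G_K$. As $[K:k]=3$ and $\epsilon^2=1$, it is trivial on $G_k$.

Finally, $\U^\circ$ is normal and connected, so $\pi_1(U_k)\to\pi_1(\U^\circ)$ is surjective. The isomorphism therefore extends to $\U^\circ$.
\end{proof}

Let $q$ and $t$ be as in Theorem \ref{thm:count}. There is a homomorphism $\mathcal O_k\to\F_q$, and with $t$ it defines a point of $\U^\circ(\F_q)$. At this point $\#C_{n,t}(\F_q)=q+1-\Tr(\Frob\mid\V)$. Proposition \ref{prop:arithmetic} and \eqref{eq:traceW} give the stated formula for one character $\eta$ of order $2n$. Its left side is rational, so applying $\Gal(K/\Q)$ gives the formula for all such $\eta$. \qed

\subsection{Proof of Theorem \ref{thm:motive}}
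Choose an isomorphism $\iota:\mathbb W\to\mathbb V$ of local systems over $K$. By the theorem of the fixed part \cite[\S4.1]{HodgeII}, the $K$-line $\Hom(\mathbb W,\mathbb V)$ is a Hodge substructure of weight 0 in every fiber. So at each embedding of $K$ in $\C$, the map $\iota$ has a pure type $(r,-r)$.

As $a$ runs over $\Sigma_n$, or over $2n-\Sigma_n$, the integer $\lfloor3a/2n\rfloor$ takes each of the values $0,1,2$ once. By \eqref{eq:hodge}, at every embedding the Hodge types of $\mathbb W$ are $(1,0)$ and $(0,1)$, and both occur. The same is true of $\mathbb V$, so $r=0$.

Thus the fiber $\iota_t$ is an isomorphism of Hodge structures. Both sides are built from abelian varieties, so $\iota_t$ is an absolute Hodge cycle by Deligne's theorem \cite{DeligneAH}. Its $\ell$-adic component is fixed by $G_L$, because the character $\epsilon$ in the proof of Proposition \ref{prop:arithmetic} is trivial. An absolute Hodge cycle is determined by any one of its components, so $\iota_t$ is defined over $L$. \qed

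\subsection{A few remarks}
Lemma \ref{lem:hyper} puts Theorem \ref{thm:count} in standard hypergeometric form. We use that the elements of $\Sigma_n$ add up to 21.

\begin{corollary}
Let $q\equiv1\pmod{84}$ if $n=7$, and $q\equiv1\pmod{36}$ if $n=9$. Let $\xi$ have order $4n$, and let $t$ be as in Theorem \ref{thm:count}. Then
\begin{align*}
\#C_{7,t}(\F_q)&=q+1-q^2\prod_{a\in\{1,9,11\}}H_q(\rho,\overline\rho;\xi^a,\phi\xi^a\mid t),\\
\#C_{9,t}(\F_q)&=q+1-q^2\,\xi^6\big(-8t^2(1-t)^4\big)\prod_{a\in\{1,7,13\}}H_q(\rho,\overline\rho;\xi^a,\phi\xi^a\mid t).
\end{align*}
\end{corollary}

When $q\equiv1\pmod n$, three sums over $\F_q$ give the whole zeta function. By Proposition \ref{prop:arithmetic}, the eight eigenvalues of Frobenius are the numbers $q^{-1}\prod_{a\in\Sigma_n}\alpha_a$, where $\alpha_a$ is either root of $T^2+S_q(\eta^a;t)T+\delta(\eta^a)$.

We note the limits of these results. At a prime $p$ that is inert in $k$, they give the zeta function over $\F_{p^2}$ but not over $\F_p$. We do not show that $\iota_t$ is induced by an algebraic cycle. Also, the normalization of $M_a$ is our own, and we do not claim that our statements agree verbatim with the conjectures in \cite{BHPS}. By the proof of Lemma \ref{lem:rigid}, any other rank 2 local system on $U$ whose projective local monodromies at $0,\infty,1$ have orders $2,3,n$ is a rank one twist of one of the $\mathbb M_a$.

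\begin{example}
Let $n=7$, $q=29$, $t=-1$, and let $\eta(2)=\zeta$ be a primitive 14th root of unity. Then
\[
\sum_x\eta(x^3+3x+2)=-1+3\zeta^2-2\zeta^3+3\zeta^4+\zeta^5 ,
\]
whose norm from $K$ to $k$ is $-29$. Since $\eta^{21}(d_7)=-1$, Theorem \ref{thm:count} gives $\#C_{7,-1}(\F_{29})=31$, in agreement with a direct count.
\end{example}

\begin{example}
Let $n=9$, $q=19$, $t=-1$, and let $\eta(2)=\zeta$ be a primitive 18th root of unity. The corresponding sum is $-1+\zeta^3+\zeta^4-3\zeta^5+\zeta^6+\zeta^8$, whose norm from $K$ to $k$ is $19$. Since $\eta^{21}(d_9)=-1$, we get $\#C_{9,-1}(\F_{19})=19$, again in agreement with a direct count.
\end{example}

\section{Periods}\label{sec:periods}

We now give the complex counterpart of Theorem \ref{thm:count}. On $C_{9,t}$, put $J=3w^2+t(t-1)A_t(x)$.

\begin{theorem}\label{thm:periods}
As functions of $t$, the periods of $x(x^2-4t)\,dx/y$ on $C_{7,t}$ span the same complex vector space as the products
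\[
t^{-3/4}F_1F_2F_3,\qquad F_1\in\mathcal S_{1/14},\quad F_2\in\mathcal S_{9/14},\quad F_3\in\mathcal S_{11/14}.
\]
The periods of $(x^2-t)\,dx/J$ on $C_{9,t}$ span the same space as the products
\[
t^{-5/4}(1-t)^{-2/3}F_1F_2F_3,\qquad F_1\in\mathcal S_{1/18},\quad F_2\in\mathcal S_{7/18},\quad F_3\in\mathcal S_{13/18}.
\]
\end{theorem}

For instance,
\[
t^{-3/4}\;{}_2F_1\big(-\tfrac{11}{84},\tfrac{17}{84};\tfrac12;t\big)\;{}_2F_1\big(\tfrac{13}{84},\tfrac{41}{84};\tfrac12;t\big)\;{}_2F_1\big(\tfrac{19}{84},\tfrac{47}{84};\tfrac12;t\big)
\]
is a linear combination, with constant coefficients, of complete hyperelliptic integrals of the first kind.

\begin{proof}
Two of the three differentials $dx/z^a$ with $a\in\Sigma_n$ are holomorphic. Since $\iota$ respects the Hodge filtrations, it sends their tensor product to a nonzero holomorphic differential $\omega_t$ on $C_{n,t}$, which depends holomorphically on $t\in U(\C)$. By Lemma \ref{lem:ode}, the periods of $\omega_t$ span the same space as the products $F_1F_2F_3$ times the factor \eqref{eq:factor}. For $n=9$ we multiply $\omega_t$ by $(1-t)^4/t$. Then $\omega_t$ has the periods in the statement, and it remains to identify it.

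By the Riemann bilinear relations, the $L^2$-norm $\|\omega_t\|$ grows no faster than the periods. From \eqref{eq:exponents} we get the following upper bounds, up to constants.
\[
\begin{array}{c|ccc}
 & t\to0 & t\to1 & t\to\infty\\ \hline
n=7 & |t|^{-3/4} & |1-t|^{-3/7} & |t|^{-1}\\
n=9 & |t|^{-5/4} & |1-t|^{-8/9} & |t|^{-2}
\end{array}
\]
We combine them with a lower bound. Substitute $x=x_0+rX$ and let $X$ vary in a fixed disc. Suppose that on some measurable branch of the curve over this disc, $\omega_t=\big(\sum_je_j\varphi_j\big)\,dx/\Theta$, where $|\Theta|\ll b$ and the $\varphi_j$ converge uniformly to linearly independent holomorphic functions of $X$. Integrating $|\omega_t|^2$ over the branch gives
\begin{equation}\label{eq:bound}
|e_j|\ll b\,|r|^{-1}\,\|\omega_t\| .
\end{equation}

\emph{The case $n=7$.} Write $\omega_t=\sum_{j=0}^3c_j(t)x^j\,dx/y$, with $c_j$ holomorphic on $U(\C)$. We apply \eqref{eq:bound} three times.
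\begin{itemize}
\item As $t\to0$, take $x=t^{1/2}X$. Then $|y|\ll|t|^{11/4}$, so $|c_j|\ll|t|^{(3-j)/2}$.
\item As $t\to\infty$, take $x=t^{1/3}X$. Then $|y|\ll|t|^{8/3}$, so $|c_j|\ll|t|^{(4-j)/3}$.
\item As $t\to1$, take $x=X$. Then $|c_j|\ll|1-t|^{-3/7}$, so $c_j$ is holomorphic at 1.
\end{itemize}
Hence the $c_j$ are polynomials, $c_0=c_2=0$, and $c_1/t$ and $c_3$ are constants. Now take $x=-2+(1-t)^{2/7}X$ as $t\to1$. By \eqref{eq:fact7}, $|y|\ll|1-t|$. So the value of $c_1x+c_3x^3$ at $x=-2$ is $O(|1-t|^{2/7})$. This gives $c_1=-4tc_3$, as required.

\emph{The case $n=9$.} Write $\omega_t=\big(c_0+c_1x+c_2x^2+c_3(w+t)\big)\,dx/J$.
\begin{itemize}
\item As $t\to0$, take $t=s^2$, $x=sX$, and $w+t=s^3V$. After division by $-9s^8$, the equation of $C_{9,t}$ becomes
\[
\big(V+X^3+\tfrac13X\big)^2+s\,P(s,X,V)=0
\]
with $P$ a polynomial. On two of the branches we thus have $V=-X^3-\frac13X+O(|s|^{1/2})$. Since $3J$ is the derivative of the defining polynomial with respect to $w$, on these branches $|J|\ll|s|^{11/2}$. So $|c_j|\ll|t|^{1-j/2}$ for $0\le j\le3$.
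\item As $t\to\infty$, take $x=t^{1/3}X$ and $w=t^{5/3}W$. The limit curve is the smooth curve in Lemma \ref{lem:infty}, and $|J|\ll|t|^{10/3}$. So $|c_j|\ll|t|^{1-j/3}$ for $j\le2$, and $|c_3|\ll|t|^{-2/3}$.
\item As $t\to1$, take $t=1+u^3$, $x=X$, and $w=uW$. The limit curve $3W^3+B_1(X)=0$ is irreducible, and $|J|\ll|u|^2$. So $c_0+tc_3$, $c_1$, $c_2$, and $uc_3$ are all $O(|1-t|^{-2/9})$. Thus each $c_j$ is holomorphic at 1.
\end{itemize}
Hence $c_1=c_3=0$, and $c_0/t$ and $c_2$ are constants. Now take $t=1+u^3$ and $x=-1+uX$. By \eqref{eq:fact9} and the identity following it, $A_t=O(u^2)$ and $B_t=O(u^4)$. Therefore $|w|\ll|u|^{7/3}$ and $|J|\ll|u|^{14/3}$. By \eqref{eq:bound}, $c_0+c_2=O(u)$, so $c_0=-tc_2$.
\end{proof}

Finally, Theorem \ref{thm:motive} turns certain cubic expressions in hypergeometric periods into periods of a curve, to which W\"ustholz's theorem applies.

\begin{corollary}
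Let $t\in\overline\Q\setminus\{0,1\}$ be such that the Jacobian of $C_{n,t}$ has geometric endomorphism ring $\Z$. For $a\in\Sigma_n$, let $\Pi_a$ be the $2\times2$ period matrix of $M_a(t)$ with respect to Betti and de Rham bases over $\overline\Q$. Then $\pi$, $\pi^2$, and the 64 entries of $\bigotimes_a\Pi_a$ are linearly independent over $\overline\Q$.
\end{corollary}

\begin{proof}
For a $g$-dimensional abelian variety over $\overline\Q$ with endomorphism ring $\Z$, the numbers $1$, $2\pi i$, and the $4g^2$ entries of the full period matrix are linearly independent over $\overline\Q$, see \cite{HW}. By Theorem \ref{thm:motive}, the matrix $(2\pi i)^{-1}\bigotimes_a\Pi_a$ is the full period matrix of $C_{n,t}$ in suitable bases over $\overline\Q$.
\end{proof}

\end{document}
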